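# Null Lagrangian measures in subspaces: a quadratic criterion and the sharp generic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a linear space $K$ of real $m\times n$ matrices supports only trivial null Lagrangian measures if and only if one linear combination of the $2\times2$ minors is positive definite on $K$. We then prove, for all but finitely many pairs $(m,n)$, that a generic $k$-dimensional subspace has this property if and only if $\binom{k+1}2\le\binom m2\binom n2$. For these pairs, this answers a question of Lorent and Peng. It also establishes, in the case without planted matrices, the threshold $mn/\sqrt2$ conjectured by Dastidar, Weicht and Wein.

## 1. Introduction

Let $m,n\ge2$ and $K\subset\mathbb R^{m\times n}$. Write $\mathcal M^{pc}(K)$ for the set of probability measures $\mu$ supported in $K$ such that every minor $M$, of every order, is integrable and satisfies
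$$\int M\,d\mu=M\Big(\int A\,d\mu(A)\Big).$$
These are the *null Lagrangian measures*. We call $\mathcal M^{pc}(K)$ *trivial* if it consists of Dirac masses. Put
$$N=mn,\qquad D=\binom m2\binom n2,$$
and let $\mathcal Q$ be the $D$-dimensional space of quadratic forms spanned by the $2\times2$ minors.

### Previous results

Answering a question of Šverák, Lorent and Peng [LP, Theorem 2] characterized triviality for a linear subspace $K$. Their condition is that, on **every** nonzero real algebraic cone in $K$, some linear combination of minors of **all orders** is nonnegative and not identically zero. They also showed that triviality is equivalent to the absence of rank-one matrices when $\dim K\le3$. This equivalence fails in dimension four [BFJK].

They further proved that $\mathcal M^{pc}(K)$ is trivial for generic $K$ of dimension $k\le\frac12\min(m,n)$ [LP, Theorem 4], and asked for the sharp bound on $k$.

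Their proof shows that the $2\times2$ minors span all quadratic forms on $K$. This spanning property has since been studied in connection with entangled subspaces and tensor decomposition. It is known for generic $K$ in the following ranges.

| Source | Range |
|---|---|
| Johnston, Lovitz and Vijayaraghavan [JLV] | $k\le\frac14(m-1)(n-1)$ |
| Derksen, Johnston and Lovitz [DJL], as reported in [DWW] | $k\le(1-1/\sqrt2-o(1))mn$ |
| Dastidar, Weicht and Wein [DWW] | $k\le\frac12(m-1)(n-2)$ |

The last range is the best I know. It also gives the best previous bound for the question of Lorent and Peng. Spanning requires $\binom{k+1}2\le D$, and [DWW] conjecture from numerical evidence that the resulting threshold $(1+o(1))mn/\sqrt2$ is sharp. Failure of spanning does not by itself produce a nontrivial measure.

### New results

The first theorem replaces all the cones and higher minors in the criterion of [LP] by a single quadratic form.

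**Theorem A.** *For every linear subspace $K\subset\mathbb R^{m\times n}$, the set $\mathcal M^{pc}(K)$ is trivial if and only if some $q\in\mathcal Q$ is positive definite on $K$.*

Thus triviality is a semidefinite feasibility problem, and it is an open condition on $K$. The second theorem determines the generic threshold exactly.

**Theorem B.** *Suppose that $\min(m,n)=2$ or $\max(m,n)\ge2\cdot10^6$. Let $1\le k\le mn$.*

1. *For all $k$-dimensional subspaces $K$ outside a proper algebraic subset of the real or complex Grassmannian, the $2\times2$ minors restricted to $K$ span a space of dimension $\min\{\binom{k+1}2,D\}$.*
2. *If $\binom{k+1}2\le D$, then $\mathcal M^{pc}(K)$ is trivial for all real $K$ outside a proper algebraic subset.*
3. *If $\binom{k+1}2>D$, then $\mathcal M^{pc}(K)$ is nontrivial for all $K$ in a nonempty Euclidean open subset of the real Grassmannian.*

For these $m,n$, generic triviality in the sense of [LP] therefore holds exactly when
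$$k\le k_*:=\Big\lfloor\frac{\sqrt{1+2m(m-1)n(n-1)}-1}{2}\Big\rfloor .$$
As $m,n\to\infty$, we have $k_*\sim mn/\sqrt2$.

The constant $2\cdot10^6$ is not optimized. I do not prove the formula for the finitely many remaining pairs, and I do not treat the subspaces with planted rank-one matrices considered in [DWW].

Theorem A rests on the observation that minors are harmonic in suitable coordinates. For Theorem B we bound the dimensions of the rank strata in two spaces of block matrices, removing one block row at a time. The flag count in §3 is modelled on Cartan's test for exterior differential systems. The fibration in Proposition 6 is the one underlying the geometric rank of tensors [KMZ].

## 2. Proof of Theorem A

Index the entries of a symmetric $N\times N$ matrix $\rho$ as $\rho_{ia,jb}$, with $i,j\le m$ and $a,b\le n$. Thus $\rho$ consists of $n\times n$ blocks $\rho_{ij}$. Over $\mathbb R$ or $\mathbb C$, define
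$$\pi(\rho)=(\rho_{ia,jb}-\rho_{ib,ja})_{i<j,\ a<b}.$$
Then $\pi(A\otimes A)$ is the vector of the $D$ minors of order two of $A$. Let $S^2K$ be the space of symmetric matrices with range in $K$, and put
$$W_K=S^2K\cap\ker\pi .$$
The restriction map $q\mapsto q|_K$ on $\mathcal Q$ is the transpose of $\pi|_{S^2K}$.

The following proposition contains Theorem A.

**Proposition 1.** *For a real subspace $K$, the following are equivalent.*

* (a) *$\mathcal M^{pc}(K)$ is trivial.*
* (b) *$W_K$ contains no nonzero positive semidefinite matrix.*
* (c) *Some $q\in\mathcal Q$ is positive definite on $K$.*

*Proof.* (a)⇒(b). Let $\rho\in W_K$ be positive semidefinite of rank $r\ge1$. Write $\rho=\sum_{l=1}^rA_l\otimes A_l$ with linearly independent $A_l\in K$.

Every minor $M$ is multilinear and alternating in its rows, so
$$\partial_{ia}\partial_{jb}M=-\partial_{ib}\partial_{ja}M .$$
On the other hand, $\rho_{ia,jb}=\rho_{ib,ja}$ for all indices. Hence $\sum\rho_{ia,jb}\,\partial_{ia}\partial_{jb}M=0$. This says that $z\mapsto M(\sum_l z_lA_l)$ is harmonic on $\mathbb R^r$.

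Push the uniform measure on the unit sphere forward by $z\mapsto\sum z_lA_l$. By the mean value property, the resulting measure lies in $\mathcal M^{pc}(K)$. It is not a Dirac mass.

(b)⇒(c). The image under $\pi$ of the positive semidefinite matrices of trace one in $S^2K$ is compact and convex, and it misses $0$. Choose a linear functional $\beta$ that is positive on this image. Then $q(A)=\beta(\pi(A\otimes A))$ is positive definite on $K$.

(c)⇒(a). If $\mu\in\mathcal M^{pc}(K)$ has barycentre $\bar A$, then
$$\int q(A-\bar A)\,d\mu=\int q\,d\mu-q(\bar A)=0.$$
Hence $\mu=\delta_{\bar A}$. ∎

One motivation in [LP] was to pass from tangent spaces to submanifolds. Theorem A permits this.

**Corollary 2.** *Let $\mathcal K\subset\mathbb R^{m\times n}$ be an embedded $C^1$ submanifold and let $\zeta\in\mathcal K$. If $\mathcal M^{pc}(T_\zeta\mathcal K)$ is trivial, then so is $\mathcal M^{pc}(\mathcal K\cap U)$ for some neighbourhood $U$ of $\zeta$.*

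*Proof.* Take $q\in\mathcal Q$ positive definite on $T_\zeta\mathcal K$. For small $U$, we have $q(A-A')>0$ for distinct $A,A'\in\mathcal K\cap U$. But every null Lagrangian measure satisfies $\iint q(A-A')\,d\mu\,d\mu=0$. ∎

## 3. Removing one block row

In §§3–4 we work over $\mathbb C$, fix $n\ge3$, and put $x=1/n$. The number $m\ge1$ varies, and $N=mn$. Orthogonality always refers to a symmetric bilinear form.

For $\epsilon\in\{+,-\}$, let
$$W_m^\epsilon=\{\rho=\rho^T\in\mathbb C^{N\times N}:\ \rho_{ij}^T=\epsilon\rho_{ij}\text{ for all }i\ne j\}.$$
In both cases the diagonal blocks are arbitrary symmetric matrices. We have $W_m^+=\ker\pi$. Identifying quadratic forms with their matrices, we also have $\mathcal Q\subset W_m^-$.

Let $W_m^\epsilon(r)$ be the set of elements of rank exactly $r$, and let $d_\epsilon(m,r)$ be its dimension. Set
$$a_+=\tfrac14+\tfrac x2,\quad \sigma_+=1,\qquad a_-=\tfrac14,\quad\sigma_-=1+2x.$$

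**Lemma 3.** *Let $m\ge2$ and $1\le r<N$. If $\epsilon=+$, assume also that $r<2N/3$. Then there are integers $0\le\Delta\le J\le r/m$, with $r-\Delta\le N-n$, such that*
$$d_\epsilon(m,r)\le d_\epsilon(m-1,r-\Delta)+a_\epsilon rn+\frac J4(3r-\sigma_\epsilon N-mJ)+\frac\Delta2(N-r)+2nJ. \tag{1}$$

*Proof.* Let $B=\mathbb C^n$, with basis $b_1,\dots,b_n$, and let $B_j=\operatorname{span}(b_1,\dots,b_j)$. Give $L=\mathbb C^r$ its standard bilinear form. Viewed as a bilinear form on $B^m$, each $\rho\in W_m^\epsilon(r)$ factors as
$$\rho(u,v)=\langle Xu,Xv\rangle,\qquad Xu=\sum_{i=1}^mX_iu_i,$$
where $X_i:B\to L$ are linear and $X$ is onto. The factorizations of $\rho$ form a free orbit of $O(r,\mathbb C)$, of dimension $\binom r2$.

Let $Z$ be an irreducible component of $W_m^\epsilon(r)$ of maximal dimension. We shall use finitely many constructible discrete invariants of $\rho$: the ranks of its principal submatrices, the dimensions of the spaces defined below, and an index set $I$. Choose a dense open set $Z^\circ\subset Z$ that meets no other component and on which these invariants are constant. Fix a general $\rho\in Z^\circ$ and a factorization $X$. Two observations will be used repeatedly.

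* The connected group $GL(B)$, acting simultaneously on all copies of $B$, preserves $Z$. We may therefore regard $b_1,\dots,b_n$ as a general basis relative to $\rho$.
* Suppose that $X(\tau)$ depends polynomially on $\tau$, that $X(0)=X$, and that its Gram matrix $\rho(\tau)$ lies in $W_m^\epsilon$. Then $\rho(\tau)\in Z^\circ$ for small $\tau$, so all our invariants stay constant.

Let $J$ be the largest integer such that $\rho$ is nondegenerate on $B_j^m$ for all $j\le J$. Then $mJ\le r$ and $J<n$. Put $B'=B_{J+1}$, and let $\mathcal R\ne0$ be the radical of $\rho$ on $(B')^m$. Define
$$I=\{i:\ u_i\ne0\text{ for some }u\in\mathcal R\}.$$

**Step 1: choosing the row.** Put
$$L_i=\Big(\sum_{j\ne i}X_jB\Big)^\perp,\qquad \Lambda_i=L_i\cap L_i^\perp,\qquad e_i=\dim L_i,\qquad z_i=\dim\Lambda_i .$$
Deleting block row and column $i$ lowers the rank of $\rho$ by $e_i+z_i$. We claim that
$$e_i+z_i\le J\quad\text{for some }i\in I. \tag{2}$$

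For $w\in L_i$, define $f_w\in B^*$ by $f_w(b)=\langle w,X_ib\rangle$. The map $w\mapsto f_w$ is injective because $X$ is onto. For $\beta\in B^*$, consider the deformation
$$X_i(\tau)b=X_ib+\tau\beta(b)w, \tag{3}$$
with the other $X_j$ fixed. It changes only the diagonal block $\rho_{ii}$, so it stays in $W_m^\epsilon$.

Let $S\subset B^m$ be a coordinate subspace and let $u$ lie in the radical of $\rho|_S$. The rank of $\rho(\tau)|_S$ is constant, so $u$ extends to a holomorphic family $u(\tau)$ of radical vectors. Differentiating $\rho(\tau)(u(\tau),u(\tau))=0$ gives $f_w(u_i)\beta(u_i)=0$. Since $\beta$ is arbitrary,
$$\langle w,Xu\rangle=f_w(u_i)=0\qquad\text{for all }w\in L_i. \tag{4}$$
If $S$ consists of all blocks except the $j$-th, then $X$ maps its radical onto $\Lambda_j$. Thus (4) gives
$$\Lambda_j\perp L_i\qquad\text{for all }i,j. \tag{5}$$

Taking instead $S=(B')^m$ in (4) gives
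$$\mathcal R\subset\mathcal N:=\bigoplus_{i\in I}\{b\in B':f_w(b)=0\text{ for all }w\in L_i\}.$$
Each summand is nonzero, and $B'$ is general. Hence, for $i\in I$, the map $w\mapsto f_w|_{B'}$ is injective on $L_i$, and the $i$-th summand has dimension $J+1-e_i$.

Now take $i\in I$ and $w\in\Lambda_i$. Choose $u\in\mathcal R$ and $\beta$ with $\beta(u_i)=1$. By (5), the deformation (3) preserves all the spaces $L_j$ and their associated functionals. Applying (4) at $\rho(\tau)$ shows that $u(\tau)$ stays in the fixed space $\mathcal N$. So $\dot u(0)\in\mathcal N$. Differentiating $\rho(\tau)(u(\tau),v)=0$ and using (4), we get
$$\rho(\dot u(0),v)=-f_w(v_i)\qquad\text{for all }v\in(B')^m.$$
The map $\mathcal N\to((B')^m)^*$ induced by $\rho$ therefore has rank at least $\sum_{i\in I}z_i$. Its kernel contains $\mathcal R\neq0$, so
$$\sum_{i\in I}z_i<\sum_{i\in I}(J+1-e_i).$$
This proves (2). Renumber so that the index in (2) is $m$. Write $e=e_m$, $z=z_m$ and $\Delta=e+z\le J$.

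**Step 2: counting parameters.** With $X_1,\dots,X_{m-1}$ fixed, $X_m$ belongs to the linear space
$$P=\{\xi\in\operatorname{Hom}(B,L):\ \langle\xi b,X_ib'\rangle=\epsilon\langle\xi b',X_ib\rangle\ \text{ for all } i<m,\ b,b'\in B\}.$$
Every factorization of a point of $Z^\circ$ is obtained by choosing the following data.

* The span $H$ of the images of $X_1,\dots,X_{m-1}$. It has codimension $e$, so this takes at most $er$ parameters.
* The induced maps into the nondegenerate space $H/\operatorname{rad}H$, of dimension $r-\Delta$. This takes at most $d_\epsilon(m-1,r-\Delta)+\binom{r-\Delta}2$ parameters.
* Their lifts to $H$, which take at most $zN$ parameters.
* The map $X_m\in P$.

Subtract $\binom r2$, and use $\binom r2-\binom{r-\Delta}2=r\Delta-\binom{\Delta+1}2$. Since $z\le\Delta/2$ and $\Delta\le J<n$, we obtain
$$d_\epsilon(m,r)\le d_\epsilon(m-1,r-\Delta)+\frac\Delta2(N-r)+\frac{nJ}2+\dim P. \tag{6}$$

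**Step 3: the first $J$ columns.** Put $C(b)=\operatorname{span}\{X_ib:i<m\}$. The equations defining $P$ have two consequences for $\xi\in P$:

* if $\xi b'=0$, then $\xi B\perp C(b')$;
* if $\epsilon=-$, then $\xi b\perp C(b)$ for every $b$.

We have $\dim P=\sum_{j=1}^n\dim P_j$, where
$$P_j=\{\xi b_j:\ \xi\in P,\ \xi|_{B_{j-1}}=0\}.$$
The map $X$ is injective on $B_J^m$. So for $j\le J$ we have $\dim P_j\le r-(m-1)(j-1)$ when $\epsilon=+$, and $\dim P_j\le r-(m-1)j$ when $\epsilon=-$. Reading $\epsilon$ as $\pm1$, this gives
$$\sum_{j\le J}\dim P_j\le Jr-\frac{mJ(J-\epsilon)}2+\frac{nJ}2. \tag{7}$$

**Step 4: an isotropy constraint.** Put
$$F(b)=\{\xi b:\ \xi\in P,\ \xi|_{B_J}=0\},\qquad F=F(b_{J+1}).$$
Let $g\ge mJ$ be the rank of $\rho$ on $(B')^m$. We claim that
$$\dim F\le\frac{r-g}2+g-(m-1)J,\qquad \dim\big(F\cap C(b_{J+1})^\perp\big)\le\psi:=\frac{r-g}2+J. \tag{8}$$

Since $m\in I$ and $B_J$ is a general hyperplane of $B'$, some $u\in\mathcal R$ has $u_m\notin B_J$. Hence $\rho$ already has rank $g$ on $S=(B')^{m-1}\oplus B_J$. Choose a nondegenerate $g$-dimensional subspace $G\subset XS$ containing $X(B_J^m)$. Let $\Pi$ be the orthogonal projection onto $G^\perp$.

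Let $\xi\in P$ vanish on $B_J$. Replacing $X_m$ by $X_m+\tau\xi$ does not change $X|_S$, and for small $\tau$ the rank on $(B')^m$ stays equal to $g$. Thus $\Pi(X_mb_{J+1}+\tau\xi b_{J+1})$ is isotropic for all small $\tau$. The coefficient of $\tau^2$ shows that $\Pi\xi b_{J+1}$ is isotropic. So $\Pi F$ is totally isotropic in the nondegenerate space $G^\perp$, and
$$\dim\Pi F\le(r-g)/2.$$

The kernel $F\cap G$ of $\Pi|_F$ is orthogonal to $C(b_1)+\dots+C(b_J)$. This is a subspace of $G$ of dimension $(m-1)J$, which gives the first inequality in (8).

The space $F\cap C(b_{J+1})^\perp\cap G$ is orthogonal to $\sum_{i<m}X_iB'$, which has codimension at most $J$ in $XS$. Since $G\cap(XS)^\perp=0$, that space has dimension at most $J$. This gives the second inequality.

**Step 5: the remaining columns.** Put $\nu=n-J$. For general $b,c_1,\dots,c_s\in B$, define
$$\varphi(s)=\dim\big(F(b)\cap C(c_1)^\perp\cap\dots\cap C(c_s)^\perp\big).$$
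By Step 3 and the generality of the basis, $\dim P_{J+1+s}\le\varphi(s)$ for $0\le s<\nu$.

The sequence $\varphi$ is convex. Indeed, $\varphi(0)-\varphi(s)$ is the dimension of the sum of the images of $C(c_1),\dots,C(c_s)$ in $F(b)^*$. The dimension of a sum of subspaces is submodular, and for general $c_i$ it depends only on the number of summands.

By semicontinuity, specializing $c_1$ to $b$ in (8) gives $\varphi(1)\le\psi$. Also $\varphi(\nu)\le e\le J$. To see this, note that $b_1,\dots,b_J,c_1,\dots,c_\nu$ span $B$, so the intersection defining $\varphi(\nu)$ lies in $L_m$.

Suppose $\epsilon=-$. Then $F(b)\perp C(b)$, so the stronger bounds $\varphi(0)\le\psi$ and $\varphi(\nu-1)\le J$ hold. Convexity gives
$$\sum_{j>J}\dim P_j\le\frac\nu2(\psi+J)\le\frac\nu4(r-mJ)+nJ. \tag{9}$$

Suppose $\epsilon=+$. Then $J<2n/3\le n-1$, so $\nu\ge2$. Convexity on $[1,\nu]$ and (8) give
$$\begin{aligned}\sum_{j>J}\dim P_j&\le\varphi(0)+\frac\nu2(\psi+J)\\&\le(r-mJ)+\frac{\nu-2}4(r-g)+(\nu+1)J\\&\le\frac{\nu+2}4(r-mJ)+nJ.\end{aligned}\tag{10}$$

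Adding (7) to (9) or (10) yields, in both cases,
$$\dim P\le a_\epsilon rn+\frac J4(3r-\sigma_\epsilon N-mJ)+\frac32nJ.$$
Together with (6), this proves (1). ∎

## 4. Dimensions of the rank strata

We iterate Lemma 3 using a comparison function. Logarithms are natural, and $u_+=\max(u,0)$.

Let $\frac14\le\theta\le1$, $0\le\lambda\le1$ and $0<\alpha<T\le1$. If $\epsilon=+$, require also $T\le2/3$. Put
$$\Phi(N,r)=\theta rN-\lambda(r-\alpha N)_+^2,\qquad \mathcal E(m,r)=d_\epsilon(m,r)-\Phi(mn,r).$$
The partial derivatives of $\Phi$ are homogeneous of degree one, and
$$\Phi_N(1,t)=\theta t+2\lambda\alpha(t-\alpha)_+,\qquad \Phi_r(1,t)=\theta-2\lambda(t-\alpha)_+ .$$

**Lemma 4.** *Suppose that for $t=\alpha$ and $t=T$,*
$$\Phi_r(1,t)\ge\frac{1-t}2,\qquad \Phi_N(1,t)\ge a_\epsilon t+\frac{(3t-\sigma_\epsilon)^2}{16}. \tag{11}$$
*If $1\le r<TN$, then there are $1\le m'\le m$ and $1\le r'\le\min(r,N')$, where $N'=m'n$, such that*
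$$\mathcal E(m,r)\le\mathcal E(m',r')+3rn\log m .$$
*Moreover, either $TN'\le r'<TN'+n$, or $m'=1$ and $\mathcal E(m',r')\le2rn$.*

*Proof.* We first show that for $0\le t\le T$ and $0\le\delta\le y$,
$$a_\epsilon t+\frac y4(3t-\sigma_\epsilon-y)+\frac\delta2(1-t)\le\Phi_N(1,t)+\delta\,\Phi_r(1,t). \tag{12}$$
Both sides are affine in $t$ on each of $[0,\alpha]$ and $[\alpha,T]$. At $t=\alpha$ and $t=T$, inequality (12) follows from (11) by completing the square in $y$. At $t=0$, the left side is at most $-y/4+\delta/2\le\delta\theta$. This proves (12).

Let $m\ge2$, and take $J,\Delta$ from Lemma 3. The second term of $\Phi$ is concave, so
$$\Phi(N,r)-\Phi(N-n,r-\Delta)\ge n\Phi_N(N,r)+\Delta\Phi_r(N,r)-\theta n\Delta .$$
Apply (12) with $t=r/N$, $y=J/n$ and $\delta=\Delta/n$, and multiply by $Nn$. Combining the result with (1) and $\Delta\le J\le r/m$ gives
$$\mathcal E(m,r)\le\mathcal E(m-1,r-\Delta)+3rn/m .$$
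Repeat this step until $m'=1$ or $r'\ge TN'$. The rank stays positive and does not increase, and the errors sum to at most $3rn\log m$.

If we stop with $r'\ge TN'$, the preceding step shows that $r'<T(N'+n)$. If $m'=1$, then $r'\le n$ and $\mathcal E(1,r')\le r'n+(r')^2\le2rn$. ∎

### The skew case

Recall that $0<x=1/n\le1/3$. Put $\theta_-=0.315-0.19x$.

**Proposition 5.** *For $1\le r\le N$,*
$$d_-(m,r)\le\theta_-rN+rn(3\log m+2).$$

*Proof.* Take $\theta=\theta_->1/4$, $\alpha=0.59$, $T=1$ and $\lambda=\theta_-/0.82$.

The first condition in (11) holds because $\Phi_r(1,\alpha)=\theta_->0.205$ and $\Phi_r(1,1)=0$. The second condition, at $\alpha$ and at $1$, reads
$$\frac{(0.77-2x)^2}{16}\le0.59(0.065-0.19x),\qquad \frac{1+(1-x)^2}4\le1.59(0.315-0.19x).$$
Both inequalities hold at $x=0$ and $x=1/3$. By convexity they hold in between.

At full rank,
$$d_-(m',N')=\binom{m'}2\binom n2+m'\binom{n+1}2\le\frac{1-x}4(N')^2+N'n.$$
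Also $\Phi(N',N')=0.795\,\theta_-(N')^2\ge\frac{1-x}4(N')^2$. Hence $\mathcal E(m',N')\le N'n$. This settles the case $r=N$, and Lemma 4 then settles $r<N$. ∎

### The symmetric case, large rank

For the rest of the paper, put
$$\kappa=\sqrt{\frac{1-x}2},\qquad T=\kappa-0.073 .$$
Then $\frac12<T<\frac23$ and
$$2D=\kappa^2(N^2-Nn). \tag{13}$$
The function $\kappa-2\theta_-$ is concave in $x$ and exceeds $0.074$ at $x=0$ and at $x=1/3$. Therefore
$$T\ge2\theta_-+0.001. \tag{14}$$
Define
$$Y_r=\Big\{(A_1,\dots,A_r)\in(\mathbb C^{m\times n})^r:\ \sum_l\pi(A_l\otimes A_l)=0\Big\}.$$

**Proposition 6.** *Let $TN\le r\le N$. Then*
$$d_+(m,r)\le rN-D-\binom r2+Nn(3\log m+3).$$
*If $m\ge10^5$, then $Y_r$ is irreducible of dimension $rN-D$, and $d_+(m,r)=rN-D-\binom r2$.*

*Proof.* Let $h=\lfloor r/2\rfloor$. Let $\iota(\ell)$ be the dimension of the set of $q\in\mathcal Q$ of rank $\ell$, with $\dim\emptyset=-\infty$. Since $\mathcal Q\subset W_m^-$, Proposition 5 and (14) give
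$$\iota(\ell)-h\ell\le\ell n(3\log m+3-0.0005\,m).$$
Put $\gamma=\max_{1\le\ell\le N}(\iota(\ell)-h\ell)$. Then $\gamma\le Nn(3\log m+3)$, and $\gamma<0$ if $m\ge10^5$.

For $l\le h$, substitute
$$U_l=A_{2l-1}+\sqrt{-1}A_{2l},\qquad U_l'=A_{2l-1}-\sqrt{-1}A_{2l}.$$
Fix $U=(U_l)$, and also fix $A_r$ if $r$ is odd. The equations of $Y_r$ are then affine in $U'$. Their linear part has rank $D-c(U)$, where
$$c(U)=\dim\{q\in\mathcal Q:\ qU_1=\dots=qU_h=0\}.$$

Consider the pairs $(U,q)$ with $q\ne0$ and all $qU_l=0$. Projecting to $q$ shows that this set has dimension at most $hN+\gamma$. So for $c\ge1$, the set $\{U:c(U)=c\}$ has dimension at most $hN+\gamma-c$. The part of $Y_r$ above it has dimension at most
$$(hN+\gamma-c)+(r-h)N-(D-c)=rN-D+\gamma .$$

The part of $Y_r$ above the open set $\{c(U)=0\}$ is an affine bundle. If it is nonempty, it is irreducible of dimension $rN-D$. Every component of $Y_r$ has dimension at least $rN-D$, since $Y_r$ is defined by $D$ equations. Thus $\dim Y_r\le rN-D+\max(\gamma,0)$, and $Y_r$ is irreducible when $\gamma<0$.

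Finally, the linearly independent tuples form a nonempty open subset of $Y_r$. This subset maps onto $W_m^+(r)$ with fibres of dimension $\binom r2$. ∎

### The symmetric case, small rank

**Proposition 7.** *For $1\le r<TN$,*
$$d_+(m,r)\le(1-\kappa-10^{-4})rN+rn(9\log m+8).$$

*Proof.* Put $s=\kappa-\frac12\in[0.077,0.208]$. Then $T=s+0.427$ and $a_+=\frac12-s-s^2$. In Lemma 4 take
$$\theta=0.4999-s=1-\kappa-10^{-4},\qquad \alpha=s+0.317,\qquad\lambda=0.21 .$$

In the first condition of (11), the left side minus the right side equals $0.1584-s/2$ at $\alpha$ and $0.1672-s/2$ at $T$. Both are positive.

In the second condition, sixteen times the difference at $\alpha$ is
$$\begin{aligned}&16(s^2-10^{-4})(s+0.317)-(3s-0.049)^2\\&\qquad=s(4s-0.491)^2+(0.051319s-0.0029082).\end{aligned}$$
At $T$ it is
$$\begin{aligned}&16(s^2-10^{-4})(s+0.427)+0.7392(s+0.317)-(3s+0.281)^2\\&\qquad=(s-0.19)^2(16s+3.912)+(0.013459-0.03944s).\end{aligned}$$
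In both expressions the last bracket is positive on $[0.077,0.208]$. Hence Lemma 4 applies.

It remains to prove $\mathcal E(m',r')\le rn(6\log m+8)$ when $TN'\le r'<TN'+n$. Define
$$\Gamma(u)=10^{-4}uN'-\tfrac12(\kappa N'-u)^2+0.21(u-\alpha N')^2 .$$
Proposition 6 and (13) give
$$\mathcal E(m',r')\le\Gamma(r')+\tfrac12\kappa^2N'n+\tfrac12r'+N'n(3\log m+3).$$
Now
$$\Gamma(TN')=(10^{-4}T-0.0026645+0.002541)(N')^2<0,$$
and $\Gamma'(u)\le0.12N'$ for $u\ge TN'$. So $\Gamma(r')\le0.12N'n$, and therefore
$$\mathcal E(m',r')\le N'n(3\log m+4).$$
Since $N'\le2r'\le2r$, the required bound follows. ∎

## 5. Proof of Theorem B

### Reductions

Maximal rank of $\pi|_{S^2K}$ is a Zariski open condition, and the real Grassmannian is Zariski dense in the complex one. Injectivity passes to subspaces of $K$, and surjectivity passes to spaces containing $K$. For part 1 it therefore suffices to find one complex $K$ of dimension $k_*$ for which this map is injective, and one of dimension $k_*+1$ for which it is surjective.

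Part 2 follows from part 1 and Theorem A, because the restricted minors then span all quadratic forms on $K$.

For part 3 it suffices to treat $k=k_*+1$. Indeed, the larger subspaces that contain a member of a given open family form an open family.

After transposing, we may assume $m\ge n$.

### The case $n=2$

Here $k_*=m-1$. Consider the space of matrices whose $i$-th row is $(z_i,z_{i-1})$, with $z_0=z_m=0$. Its minors are $z_iz_{j-1}-z_{i-1}z_j$ for $i<j$. By induction on $i$, they span every monomial $z_iz_l$ with $1\le i\le l\le m-1$. Thus $\pi|_{S^2K}$ is bijective, which proves part 1.

For part 3, take the spaces of matrices with columns $z$ and $Mz$, where $z\in\mathbb R^m$ and the $m\times m$ matrix $M$ has a simple real eigenvalue. These spaces form an open family. Each contains a rank-one matrix $A$, and $A\otimes A$ violates condition (b) of Proposition 1.

### Part 1 for $n\ge3$ and $m\ge2\cdot10^6$

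Let $k\in\{k_*,k_*+1\}$. From $k_*^2\le2D<(k_*+2)^2$ and (13), we get
$$TN\le k\le\kappa N+1\le N.$$

Fix $1\le r\le k$. The pairs $(\rho,K)$ with $\rho\in W_m^+(r)$, $\dim K=k$ and $\operatorname{range}\rho\subset K$ form a variety of dimension $d_+(m,r)+(k-r)(N-k)$. The Grassmannian has dimension $k(N-k)$. Hence, for general complex $K$, the set of rank-$r$ elements of $W_K$ has dimension at most
$$d_+(m,r)-r(N-k). \tag{15}$$
This set is invariant under nonzero scalars, so it is empty whenever (15) is at most zero.

If $r<TN$, Proposition 7 bounds (15) by
$$rn(9\log m+9-10^{-4}m)<0 .$$
If $TN\le r\le k$, Proposition 6 shows that (15) equals
$$rk-\binom r2-D=\eta-\binom{k-r+1}2,\qquad\text{where }\eta=\binom{k+1}2-D .$$

For $k=k_*$ we have $\eta\le0$. So $W_K=0$ for general $K$, which is the required injectivity.

For $k=k_*+1$ we have $\eta>0$, and $\dim W_K\ge\eta$ by linear algebra. For general $K$, our bounds show that $\dim W_K=\eta$ and that the elements of rank less than $k$ form a set of smaller dimension. Consequently,
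$$\pi(S^2K)=\mathbb C^D,\quad\text{and $W_K$ contains an element of rank $k$.} \tag{16}$$
This proves part 1.

### Part 3 for $n\ge3$ and $m\ge2\cdot10^6$

Let $k=k_*+1$. Let $Y'\subset Y_k$ consist of the linearly independent tuples whose span $K$ satisfies $\pi(S^2K)=\mathbb C^D$. This set is Zariski open, and it is nonempty by (16). Since $Y_k$ is irreducible by Proposition 6,
$$\dim_{\mathbb C}(Y_k\setminus Y')<kN-D. \tag{17}$$

We show that $Y'$ has a real point. Choose subspaces $E_1,\dots,E_m\subset\mathbb R^n$ of dimension $\lfloor n/2\rfloor$ with pairwise zero intersections. For each $i$ and each vector in a basis of $E_i$, form the matrix with that vector in row $i$ and zeros elsewhere. This gives at most $N/2\le k$ rank-one matrices. Append zero matrices to obtain a real point $y\in Y_k$.

The differential of the $D$ defining equations is surjective at $y$. To see this, suppose that the matrix of $q\in\mathcal Q$ annihilates all members of the tuple $y$. Write
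$$q(A)=\sum_{i<j}\omega_{ij}(\operatorname{row}_iA,\operatorname{row}_jA),$$
where the $\omega_{ij}$ are alternating forms. The kernel of $\omega_{ij}$ contains $E_i+E_j$, which has codimension at most one. An alternating form has even rank, so $\omega_{ij}=0$. Thus $q=0$.

By the implicit function theorem, the real points of $Y_k$ near $y$ form a manifold of dimension $kN-D$. The real points of a complex variety have real dimension at most its complex dimension. By (17), this manifold therefore meets $Y'$.

Let $(A_1,\dots,A_k)$ be a real point of $Y'$, with real span $K_0$. Then $\pi:S^2K_0\to\mathbb R^D$ is onto. Its kernel contains $\sum_lA_l\otimes A_l$, which is positive definite on $K_0$.

Kernels of surjective linear maps vary continuously. Hence, for every real $K$ near $K_0$, the space $W_K$ contains a matrix that is positive definite on $K$. By Proposition 1, $\mathcal M^{pc}(K)$ is nontrivial for all such $K$. This completes the proof of Theorem B. ∎
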